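# Instantaneous cusping and flattening of density interfaces with corners in compressible viscous flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compressible Navier–Stokes equations in two and three dimensions, barotropic or heat conducting, when the density jumps across an interface with a corner, an edge or a vertex. Vacuum is allowed. For every solution of Hoff's class, we prove that a convex corner does not survive for any positive time. If the pressure is lower on the convex side, the corner becomes a cusp, and its solid angle stays zero as long as the solution exists. If it is higher, the interface has a tangent hyperplane at the corner at every small positive time. No symmetry or smallness is assumed. In particular, Lipschitz density patches need not remain Lipschitz.

## 1 Introduction

A viscous compressible fluid does not smooth out jumps of its density. It transports them, and one would like to know how the surfaces carrying them change shape. We consider

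$$\rho_t+\operatorname{div}(\rho u)=0,\tag{1.1}$$

$$(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u\tag{1.2}$$

in $\mathbb R^n$, $n=2,3$, periodic solutions included. Here $\mu>0$ and $\nu:=2\mu+\lambda>0$. The pressure is either barotropic, with $P=P(\rho)$ strictly increasing and $C^1$ on $[0,\infty)$, or that of an ideal gas, $P=R\rho\theta$. In the second case the temperature $\theta$ obeys an energy equation, which we shall not need.

Solutions with discontinuous density were constructed by Hoff [9, 10], Desjardins [5] and Danchin and Mucha [4]. Their regularity is carried by the effective viscous flux and the vorticity,
$$G=\nu\operatorname{div}u-P,\qquad \omega_{ij}=\partial_ju_i-\partial_iu_j.$$
Whether an interface keeps its regularity is the compressible version of the density patch problem of Lions [17]. The answer is positive for sufficiently smooth interfaces: see Hoff [11], Danchin, Fanelli and Paicu [3], and Liao and Zodji [16]. For Lipschitz interfaces, Hölder regularity is known to persist, with an exponent that decreases in time [14, 4]. For an incompressible fluid surrounded by vacuum, Lipschitz patches do persist, even for velocities of critical regularity [18].

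The closest results on corners are of two kinds. Hoff and Perepelitsa [12, 13] showed that a planar density interface meeting a wall transversally can become tangent to it instantly. For vortex patches of the Euler equations, Cohen and Danchin [2] conjectured that acute corners become cusps. Elgindi and Jeong [7] derived an effective equation in the variable $t|\log r|$, where $r$ is the distance to the corner, and Elgindi and Jo [8] proved cusp formation along times $t=t(r)$ that tend to zero with $r$. To our knowledge, the fate of a general interior corner of a density interface has not been determined.

Our aim is to determine it at fixed positive times, for all planar corners and all convex edges and vertices in space.

We write $B_r$ for the ball of radius $r$ about the origin, $d\xi$ for the normalized measure on the unit sphere $\mathbb S$, and $\hat x=x/|x|$. Matrices carry the Frobenius product and norm. The space $C^\sigma$ consists of the bounded $\sigma$-Hölder functions.

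**Definition 1.1.** A weak solution of (1.1)–(1.2) on $[0,T]$ with initial density $\rho_0$ is of *Hoff class* if $\rho$ is nonnegative and bounded and, for some $\sigma\in(0,1)$,
$$u\in L^1(0,T;L^\infty),\qquad G,\ \omega\in L^1(0,T;C^\sigma).$$
For the ideal gas we also require $\theta\in L^1(0,T;C^\sigma)$ and $\theta(t,\cdot)>0$ for a.e. $t$.

**Definition 1.2.** Let $\mathcal C$ be a nonempty open convex cone which is neither $\mathbb R^n$ nor a half-space. We say that $\rho_0$ has a *corner at $x_0$ with tangent cone $\mathcal C$* if there are an open set $E_0$ and constants $\rho_0^i\ne\rho_0^e$ such that

- $\operatorname{dist}(x,\partial\mathcal C)=o(|x|)$ as $x\to0$ in $E_0\triangle\mathcal C$;
- $|\rho_0(x_0+x)-\rho_0^i|\le C|x|^\sigma$ a.e. in $E_0$, and $|\rho_0(x_0+x)-\rho_0^e|\le C|x|^\sigma$ a.e. outside $E_0$.

Such a cone is either *pointed*, meaning that its closure contains no line, or, when $n=3$, a *wedge*, the product of a planar sector and a line. In the plane every angle other than $0,\pi,2\pi$ is covered, by taking $E_0$ on the convex side.

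Let $X$ be the flow of $u$, and set
$$z(t)=X(t,x_0),\qquad E(t)=X(t,x_0+E_0)-z(t).$$
We shall see that the density keeps two distinct one-sided limits at $z(t)$. Let $P^i(t)$ and $P^e(t)$ be the corresponding pressures, and put
$$s(t)=\frac1\nu\int_0^t|P^i-P^e|\,dt'.$$
This function is strictly increasing. In the barotropic case it is comparable to $t$.

**Theorem 1.1.** *Let $(\rho,u)$ be of Hoff class on $[0,T]$, and let $\rho_0$ have a corner with tangent cone $\mathcal C$. There are $a>0$ and $a'>1$, depending only on $\mathcal C$ and the sign of $\rho_0^i-\rho_0^e$, and constants $t_0\in(0,T]$ and $C$, such that the following holds for $0<t\le t_0$ and $0<r<1$, with $\tau=s(t)\log(1/r)$.*

*(i) If $\rho_0^i<\rho_0^e$, there is a set $\mathcal V(t)$ such that*
$$\operatorname{dist}(x,\mathcal V(t))\le C\tau^{-a}r\quad\text{for }x\in\overline{E(t)},\ |x|=r,\qquad |E(t)\cap B_r|\le C\tau^{-a'}r^n.$$
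*It is a half-line from the origin if $\mathcal C$ is pointed, and a plane through the origin if $\mathcal C$ is a wedge.*

*(ii) If $\rho_0^i>\rho_0^e$, there is a half-space $\mathcal H(t)$ with $0\in\partial\mathcal H(t)$ such that*
$$\operatorname{dist}(x,\partial\mathcal H(t))\le C\tau^{-a}r\quad\text{for }x\in\partial E(t)\cup(E(t)\triangle\mathcal H(t)),\ |x|=r,$$
$$\Big||E(t)\cap B_r|-\tfrac12|B_r|\Big|\le C\tau^{-a'}r^n.$$

**Theorem 1.2.** *In case (i), for every $t\in(0,T]$,*
$$\int_{E(t)\cap B_1}|x|^{-n}dx<\infty.$$
*In particular $|E(t)\cap B_r|=o(r^n)$, and $E(t)$ is not a Lipschitz domain near the origin at any positive time.*

**Remark 1.1.** The theorems apply to the solutions of Danchin and Mucha [4]. Let $P=c\rho^\gamma$ with $\gamma\ge1$, let $\rho_0\ge0$ be bounded and nontrivial, and let $u_0\in H^1(\mathbb T^2)$ be divergence free. For large $\nu$ they obtain a global solution with bounded density, $u\in L^\infty_tH^1$, and $\sqrt\rho\,\dot u,\ \sqrt t\,\nabla\dot u\in L^2(0,T;L^2)$ for all $T$, where $\dot u=u_t+u\cdot\nabla u$. They also treat $\mathbb T^3$, for short times or small velocities. Since $\rho\dot u=\nabla G+\mu\operatorname{div}\omega$,
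$$\|(\nabla G,\nabla\omega)\|_4\le C\|\rho\dot u\|_4\le C\|\sqrt\rho\dot u\|_2^{1/4}\big(\|\sqrt\rho\dot u\|_2+\|\nabla\dot u\|_2\big)^{3/4}\in L^1(0,T).$$
So these solutions are of Hoff class. For example, the corners of a square vacuum bubble become cusps, and those of a square of gas in vacuum flatten. Uniqueness of the solution is never used.

**Remark 1.2.** In both cases $\nabla u\notin L^1(0,t;L^\infty)$ for every $t>0$. Otherwise the flow would be bi-Lipschitz with constants tending to $1$ as $t\to0$. The volume fraction of $E(t)$ at the origin would then stay close to that of $\mathcal C$, which lies strictly between $0$ and $\frac12$.

**Remark 1.3.** We prove flattening only on a short time interval. In three dimensions we do not treat vertices at which neither side is convex.

At distance $r$ from the corner the velocity is a linear strain, of size up to $|\log r|$, plus a remainder $O(r)$. This decomposition goes back to Kiselev and Šverák [15], and we use it in the form of [7]. It describes the flow while $t|\log r|$ is bounded, and for that initial layer we follow the approach of [7, 8]. The main difficulty is that, for fixed $t$ and $r\to0$, the remainder is much larger than the opening of the corner.

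Three observations overcome it. First, the limit equation of the initial layer preserves a cone, and Perron–Frobenius theory gives its strain a large spectral gap. Second, the velocity normal to a thin interface suffers no logarithmic loss. Third, the scaling invariant integral of $|x|^{-n}$ over the low-pressure phase is almost decreasing.

Section 2 describes the velocity near the corner. Section 3 treats the initial layer, and Section 4 gives estimates at positive times that are uniform in the scale. The theorems are proved in Section 5.

## 2 Structure of the velocity near the corner

In this section $h\ge1$ denotes a function in $L^1(0,T)$ that may be enlarged, and $\sigma$ may be decreased. Write $P=p(t,x,\rho)$. For a.e. $t$ and $0\le\rho\le\|\rho\|_\infty$, the function $p$ is strictly increasing in $\rho$. It is bounded, Lipschitz in $\rho$ and $\sigma$-Hölder in $x$, with constant $h(t)$. In particular $|\operatorname{div}u|\le h$.

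Let $\mathcal K(x)=x/(|\mathbb S||x|^n)$. Since $\Delta u=\nabla\operatorname{div}u+\operatorname{div}\omega$, on every unit ball $B$ we have
$$u_i=\mathcal K_i*(1_B\operatorname{div}u)+\mathcal K_j*(1_B\omega_{ij})+U_i,\tag{2.1}$$
where $U$ is harmonic in $B$ and $|U|\le h$. Hence $u$ is log-Lipschitz and locally in $W^{1,2}$, with norms integrable in time.

It follows that $X(t,\cdot)$ is a homeomorphism, and that $Y(t,y)=X(t,x_0+y)-z(t)$ satisfies
$$C^{-1}|y|^{1/\kappa}\le|Y(t,y)|\le C|y|^\kappa\tag{2.2}$$
on bounded sets, for some $\kappa>0$. By the DiPerna–Lions theory [6], the Jacobian of the flow is $\exp\int_0^t\operatorname{div}u(t',X)\,dt'$, and its product with $\rho(t,X)$ equals $\rho_0$ almost everywhere.

**Lemma 2.1.** *There are continuous functions $\rho^i(t),\rho^e(t)$ such that $\rho^i-\rho^e$ has the constant sign $\varsigma:=\operatorname{sgn}(\rho_0^i-\rho_0^e)$ and*
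$$|\rho(t,z(t)+x)-\rho^i(t)|\le C|x|^\sigma\ \text{ a.e. in }E(t),\qquad |\rho(t,z(t)+x)-\rho^e(t)|\le C|x|^\sigma\ \text{ a.e. outside }E(t).$$

**Proof.** For a.e. $y$, the function $\varrho(t)=\rho(t,X(t,x_0+y))$ solves
$$\nu\varrho'=-\varrho\,\big(G(t,X)+p(t,X,\varrho)\big).$$
By (2.2) and Grönwall's inequality, $\varrho$ converges at the rate $|y|^{\kappa\sigma}$ as $y\to0$ in $E_0$, or in its complement. The two limits solve the same equation along $z(t)$, so they never meet. The first inequality in (2.2) converts powers of $|y|$ into powers of $|x|$. $\square$

Put $b(t)=(P^i-P^e)/\nu$, where $P^{i,e}=p(t,z(t),\rho^{i,e})$. Then $\varsigma b>0$ almost everywhere. Let $v(t,x)=u(t,z+x)-u(t,z)$. Its flow is $Y$, and $E(t)=Y(t,E_0)$.

**Lemma 2.2.** *There is a matrix $F(t)$ with $|F|\le h$ such that, for $|x|\le\frac12$,*
$$v(t,x)=b(t)\int_{B_1\cap E(t)}\big[\mathcal K(x-y)-\mathcal K(-y)\big]dy+F(t)x+O(h|x|^{1+\sigma}).$$

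**Proof.** By Lemma 2.1,
$$\operatorname{div}u(t,z+y)=c(t)+b(t)1_{E(t)}(y)+O(h|y|^\sigma),\qquad \omega(t,z+y)=\omega(t,z)+O(h|y|^\sigma),$$
with $|c|\le h$. Insert this in (2.1). The constant terms give linear fields, because $\mathcal K*1_{B_1}=x/n$ in $B_1$. The harmonic part is expanded by Taylor's formula. Finally, if $|f(y)|\le|y|^\sigma$, splitting the integral at $|y|=2|x|$ gives
$$\int_{B_1}\big|\mathcal K(x-y)-\mathcal K(-y)-D\mathcal K(y)x\big|\,|f(y)|\,dy\le C|x|^{1+\sigma}.\qquad\square$$

Since $s'=|b|>0$ a.e., the inverse of $s$ is absolutely continuous. **From now on we use $s$ as the time variable and call it $t$.** This replaces $b$ by $\varsigma$, and $h$ by $h/|b|$, which is integrable in the new time. We fix $h\ge1$ and $\sigma$ from here on.

Put $\ell(x)=\log(1/|x|)$. For a Borel set $D$ define
$$m(D)=\int_{\mathbb S\cap D}(I-n\,\xi\otimes\xi)\,d\xi,\qquad \Sigma(t,\ell)=\varsigma\int_0^\ell m\big(e^{\ell'}E(t)\big)\,d\ell'.$$
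These matrices are symmetric and traceless, and $m$ vanishes on $\mathbb R^n$ and on half-spaces through the origin. The function $\Sigma$ is Lipschitz in $\ell$. It is continuous in $t$, because $1_{E(t)}$ is continuous in $L^1_{\rm loc}$.

Since $D\mathcal K(y)=(I-n\hat y\otimes\hat y)/(|\mathbb S||y|^n)$, Lemma 2.2 becomes
$$v=\big(\Sigma(t,\ell(x))+F(t)\big)x+\mathcal R,\qquad \mathcal R=\varsigma\int_{B_1\cap E(t)}k(x,y)\,dy+O(h|x|^{1+\sigma}),\tag{2.3}$$
where
$$k(x,y)=\mathcal K(x-y)-\mathcal K(-y)-1_{\{|y|>|x|\}}D\mathcal K(y)x.$$
For $|y|>2|x|$ we have $|k|\le C|x|^2|y|^{-n-1}$, and it follows that $|\mathcal R|\le Ch|x|$. The next lemma improves this bound in the directions normal to a thin interface.

**Lemma 2.3.** *Let $V$ be a subspace of codimension $d\in\{1,\dots,n-1\}$, and let $Q$ be the orthogonal projection onto $V^\perp$. Let $E$ be open, $\varepsilon>0$ and $0<r\le\frac12$. Suppose that $\partial E\cap B_1\setminus\{0\}$ is contained in*
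$$\mathcal N=\big\{y:\ |Qy|\le\varepsilon\max(|y|/r,\ r/|y|)^{1/2}|y|\big\}.$$
*Then $|m(r^{-1}E)|\le C\varepsilon^d$. Moreover, if $|x|=r$ and $|Qx|\le\varepsilon r$, then*
$$\Big|Q\int_{B_1\cap E}k(x,y)\,dy\Big|\le C(\varepsilon+r)r.$$

**Proof.** We may assume $\varepsilon<1$. The set $B_1\setminus(\mathcal N\cup\{0\})$ has two components if $d=1$ and one if $d=2$, and $1_E$ is constant on each. So on this set $E$ agrees with a set $D$ which is empty, or $\mathbb R^n$, or a half-space bounded by $V$. Since $m(D)=0$, the first bound follows.

For $D=\mathbb R^n$ we have $\int_{B_1}k\,dy=x/n$. For $D=\{y\cdot e>0\}$, write $1_D=\frac12+\frac12\operatorname{sgn}(y\cdot e)$. The field
$$\mathcal K*\big(1_{B_1}\operatorname{sgn}(y\cdot e)\big)-|x\cdot e|\,e$$
is even, bounded and harmonic in $B_1$. Hence
$$\int_{B_1\cap D}k\,dy=\frac{x}{2n}+\frac12|x\cdot e|\,e+O(r^2).$$
Thus $D$ satisfies the second bound, and it remains to integrate $|Qk|$ over $\mathcal N$.

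On $\mathcal N\cap B_{2r}$ we have $|Qy|\le3\varepsilon r$. Integrating first along $V$, we get for any point $x'$
$$\int_{|Qy|\le3\varepsilon r}\frac{|Q(x'-y)|}{|x'-y|^n}\,dy=C\int_{\zeta\in V^\perp,\ |\zeta|\le3\varepsilon r}|Qx'-\zeta|^{1-d}\,d\zeta\le C\varepsilon r.$$
This controls the first two terms of $k$ in $B_{2r}$. The third contributes at most $C\varepsilon r$ there. Outside $B_{2r}$ the contribution is at most
$$Cr^2\int_{2r}^\infty\varepsilon\,(r'/r)^{1/2}\,r'^{-2}\,dr'\le C\varepsilon r.\qquad\square$$

## 3 Estimates in the initial layer

Define matrices $A(\tau)$ and $\Lambda(\tau)$ by
$$\tau A'=\Lambda A,\qquad \Lambda(\tau)=\varsigma\int_0^\tau m\big(A(\tau')\mathcal C\big)\,d\tau',\qquad A(0)=I.\tag{3.1}$$
The map $A\mapsto m(A\mathcal C)$ is smooth and bounded on invertible matrices, so $\Lambda/\tau$ is bounded. The contraction principle gives a unique global solution, and $\det A=1$. We write $\mathcal C_\tau=A(\tau)\mathcal C$.

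**Lemma 3.1.** *Fix $K\ge1$. As $\ell\to\infty$, uniformly for $0\le t\le K/\ell$:*

*(a) $|\Sigma(t,\ell)-\Lambda(t\ell)/t|=o(\ell)$;*

*(b) if $|x|=e^{-\ell}$ and $x\in\partial E(t)\cup(E(t)\triangle\mathcal C_{t\ell})$, then $\operatorname{dist}(x,\partial\mathcal C_{t\ell})=o(|x|)$.*

**Proof.** Let $L$ be large and $t\le K/L$. Constants may depend on $K$, and $o(\cdot)$ refers to $L\to\infty$. Put
$$\Sigma^0(t,\ell)=\frac{\Lambda(t\ell)}t=\varsigma\int_0^\ell m(\mathcal C_{t\ell'})\,d\ell',$$
$$g(t)=\sup_{0\le\ell\le L}|\Sigma-\Sigma^0|(t,\ell),\qquad \varepsilon(t)=\int_0^tg+\int_0^{K/L}h.$$

Take $x=Y(t,y)$ with $\ell:=\ell(x)\in[\sqrt L,L]$. By (2.3), $|v|\le C(\ell(Y)+h)|Y|$ along the trajectory. Hence $\ell(Y(t',y))=\ell+O(1)$ for $t'\le t$, and
$$\partial_{t'}Y=\Sigma^0(t',\ell)Y+O\big((g+h)|Y|\big).$$
The fundamental matrix of $\Sigma^0(\cdot,\ell)$ is $A(t'\ell)$. Therefore
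$$|A(t\ell)^{-1}x-y|\le C\varepsilon(t)|x|.$$

If $x\in\partial E(t)\cup(E(t)\triangle\mathcal C_{t\ell})$, then either $y$ lies in the closure of $E_0\triangle\mathcal C$, or the segment from $y$ to $A(t\ell)^{-1}x$ meets $\partial\mathcal C$. In both cases
$$\operatorname{dist}(x,\partial\mathcal C_{t\ell})\le C(\varepsilon(t)+o(1))|x|.$$
By convexity, the directions satisfying this inequality have measure at most $C(\varepsilon(t)+o(1))$. Consequently
$$g(t)\le C\sqrt L+CL\big(\varepsilon(t)+o(1)\big)\le CL\int_0^tg+o(L).$$
Grönwall's inequality gives $g=o(L)$ and $\varepsilon=o(1)$. Taking $\ell=L$ completes the proof. $\square$

Next we study (3.1) for large $\tau$. We use the Perron–Frobenius theorem for cones [1, Chapter 1]. If a matrix $N$ preserves a closed, pointed, convex cone $\Gamma$ with nonempty interior, then its spectral radius is an eigenvalue with an eigenvector in $\Gamma$. Adding another matrix that preserves $\Gamma$ does not decrease the spectral radius. We write $\mathcal C^*$ for the closed dual cone.

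**Lemma 3.2.** *Let $\mathcal C$ be pointed, and put $H=-\varsigma\Lambda$. Set $d=n-1$ and $\Gamma_\tau=\overline{\mathcal C_\tau}$ if $\varsigma=-1$. Set $d=1$ and $\Gamma_\tau=\mathcal C_\tau^*$ if $\varsigma=1$. Then:*

- *the cones $\Gamma_\tau$ decrease to a ray $\mathbb R_+e$, with $|e|=1$;*
- *$H(\tau)$ has a limit, whose two largest eigenvalues satisfy $\lambda_1>1/d$ and $\lambda_2\le0$, and $e$ is an eigenvector for $\lambda_1$;*
- *the angular diameter of $\Gamma_\tau$ is $O(\tau^{-\beta'})$ for every $\beta'<\lambda_1-\lambda_2$.*

**Proof.** *Step 1: positivity.* For an open convex cone $D$ with inner normal $\mathbf n$, the divergence theorem gives
$$-m(D)=\frac n{|\mathbb S|}\int_{\partial D\cap B_1}x\otimes\mathbf n\,dS.\tag{3.2}$$
Suppose that $D$ is neither $\mathbb R^n$ nor a half-space, and take $y\in D$ and $q\in D^*\setminus\{0\}$. Then $\mathbf n\cdot y>0$ and $q\cdot x\ge0$ on $\partial D$, and $q\cdot x$ does not vanish identically there. Hence $q\cdot m(D)y<0$, and in particular $m(D)\neq0$.

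Let $N=A^{-1}HA$. Since $H$ commutes with $\Lambda$, equations (3.1) and (3.2) and a change of variables give
$$N'=-A^{-1}m(\mathcal C_\tau)A=\frac n{|\mathbb S|}\int_{\partial\mathcal C\cap\{|Ax|<1\}}x\otimes\mathbf n\,dS,\qquad N(0)=0.\tag{3.3}$$
Thus $N'$ preserves $\overline{\mathcal C}$, and its transpose preserves $\mathcal C^*$.

Put $(\Xi,\tilde N)=(A,N)$ if $\varsigma=-1$, and $(\Xi,\tilde N)=(A^{-T},N^T)$ if $\varsigma=1$. In both cases
$$\Gamma_\tau=\Xi\,\Gamma_0,\qquad \tau\Xi'=H\Xi=\Xi\tilde N,$$
and both $\tilde N$ and $\tilde N'$ preserve $\Gamma_0$. The Picard series shows that $\Xi(\tau_0)^{-1}\Xi(\tau)$ preserves $\Gamma_0$ for $\tau\ge\tau_0$. So $\Gamma_\tau$ decreases.

Moreover, $H(\tau)$ preserves $\Gamma_\tau$. Its largest eigenvalue $\lambda_1(\tau)$ is therefore its spectral radius, has an eigenvector in $\Gamma_\tau$, and is nondecreasing in $\tau$. It is positive for $\tau>0$, since $m(\mathcal C)\ne0$. As $H$ is symmetric and traceless and $n\le3$, its other eigenvalues are nonpositive. Hence
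$$\lambda_2(\tau)\le0,\qquad |H|^2\le2\lambda_1(\tau)^2.\tag{3.4}$$

*Step 2: the bound $d\lambda_1(\infty)>1$.* Let
$$\alpha(\tau)=\int_{\mathbb S\cap\mathcal C_\tau}d\xi=\int_{\mathbb S\cap\mathcal C}|A\xi|^{-n}d\xi.$$
Put $\delta=\alpha$ if $\varsigma=-1$, and $\delta=\frac12-\alpha$ if $\varsigma=1$. Differentiation gives $\tau\alpha'=\Lambda:m(\mathcal C_\tau)$, that is,
$$\tau\delta'=-H:H'.\tag{3.5}$$

The cones $\mathcal C_\tau$ are monotone. If $\delta$ did not tend to zero, their limit would have nonempty interior and would be neither $\mathbb R^n$ nor a half-space. Then $H'$ and $H/\tau$ would converge to the same nonzero matrix, and $\delta'$ would have a negative limit. This is impossible, so $\delta\to0$.

Let $J(\tau)=\int_0^\tau\delta$. By (3.5), $J-\tau J'=\frac12|H|^2$. Since $J/\tau\to0$, it follows from (3.4) that
$$J(\tau)=\tau\int_\tau^\infty\frac{|H(\tau')|^2}{2\tau'^2}\,d\tau'\le\lambda_1(\infty)^2.$$

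On the other hand, $H'=-m(\mathcal C_\tau)$. If $\varsigma=1$, this equals $m(\mathcal H\setminus\mathcal C_\tau)$ for any half-space $\mathcal H\supset\mathcal C_\tau$ through the origin. In both cases $|H'|\le C\delta$, and the largest eigenvalue of $H'$ is strictly less than $d\delta$. So if $\lambda_1(\infty)$ is finite, then
$$\lambda_1(\infty)<d\,J(\infty)\le d\,\lambda_1(\infty)^2.$$
Finite or not, $\lambda_1(\infty)>1/d$.

*Step 3: convergence to a ray.* If $\varsigma=1$, this follows from $\delta\to0$. Let $\varsigma=-1$ and fix $\tau_0>0$. Choose $q\in\mathcal C^*\setminus\{0\}$ with $N(\tau_0)^Tq=\lambda_1(\tau_0)q$. We claim that $q\cdot y>0$ for all $y\in\overline{\mathcal C}\setminus\{0\}$.

Suppose that $q\cdot y=0$. Then $q\cdot N(\tau_0)y=0$, and (3.3) gives $(q\cdot x)(\mathbf n\cdot y)=0$ a.e. on $\partial\mathcal C$. But every line parallel to $y$ that meets $\mathcal C$ also meets $\partial\mathcal C$, because $\mathcal C$ is pointed, and $q\cdot x$ is a positive constant on such a line. These lines fill an open set, so the area formula gives a contradiction.

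Comparing Picard series, we see that
$$A(\tau_0)^{-1}A(\tau)-(\tau/\tau_0)^{N(\tau_0)}$$
preserves $\overline{\mathcal C}$ for $\tau\ge\tau_0$. Pairing with $q$ yields
$$|A(\tau)y|\ge c(\tau_0)\,\tau^{\lambda_1(\tau_0)}|y|\qquad\text{for }y\in\overline{\mathcal C},\ \tau\ge\tau_0.\tag{3.6}$$
By Step 2 we can choose $\tau_0$ with $n\lambda_1(\tau_0)>1$. Then $\delta=O(\tau^{-n\lambda_1(\tau_0)})$ is integrable, so $\lambda_1(\infty)<\infty$.

Areas grow at a rate at most $(\lambda_1+\lambda_2)/\tau\le\lambda_1(\infty)/\tau$. Thus $|Ay\wedge Ay'|\le C\tau^{\lambda_1(\infty)}$ for unit vectors $y,y'$ and $\tau\ge1$. Now use (3.6) with $2\lambda_1(\tau_0)>\lambda_1(\infty)$. It follows that $\Gamma_\tau$ shrinks to a ray.

*Step 4: the rate.* All unit vectors of $\Gamma_\tau$, including the top eigenvector of $H(\tau)$, tend to $e$. For independent $y,y'\in\Gamma_0$ we therefore have, uniformly,
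$$\tau\frac d{d\tau}\log\frac{|\Xi y\wedge\Xi y'|}{|\Xi y|\,|\Xi y'|}\le\lambda_1+\lambda_2-2(1-o(1))\lambda_1\le-(1-o(1))(\lambda_1-\lambda_2),$$
where the eigenvalues are those of $H(\tau)$. Also, $\delta$ is at most a constant times the $d$-th power of the angular diameter of $\Gamma_\tau$. By Step 2 and (3.4), $\delta$ is integrable. So $H$ converges, and the remaining assertions follow. $\square$

**Corollary 3.1.** *For every cone in Definition 1.2, $\Lambda(\tau)$ has a limit $\Lambda_\infty$. There is a $\Lambda_\infty$-invariant subspace $V_0$, of codimension $d$, such that*
$$\beta:=\lambda_+-\lambda_->\frac1d,\qquad\text{where }\ \lambda_+=\min\operatorname{spec}\Lambda_\infty|_{V_0},\quad\lambda_-=\max\operatorname{spec}\Lambda_\infty|_{V_0^\perp}.$$
*For every $\beta'<\beta$,*
$$\operatorname{dist}(x,V_0)\le C\tau^{-\beta'}|x|\qquad\text{for }x\in\partial\mathcal C_\tau,\ \tau\ge1.\tag{3.7}$$
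*If $\varsigma=-1$, then (3.7) holds on all of $\mathcal C_\tau$, and $\mathcal C_\tau\subset\mathcal C$. If $\varsigma=1$, then $\mathcal C_\tau$ increases to a half-space bounded by $V_0$.*

**Proof.** For pointed cones, take $V_0=\mathbb Re$ if $\varsigma=-1$ and $V_0=e^\perp$ if $\varsigma=1$. Then $\beta=\lambda_1-\lambda_2$. When $\varsigma=1$, (3.7) holds because every boundary point of $\mathcal C_\tau$ is orthogonal to a unit vector of $\Gamma_\tau$.

For a wedge $\mathcal C'\times\mathbb R$, formula (3.2) gives $m(\mathcal C'\times\mathbb R)=\operatorname{diag}(m(\mathcal C'),0)$. So (3.1) reduces to the planar equation, and $\Lambda_\infty$ has eigenvalues $\lambda_1,0,-\lambda_1$, with $\lambda_1>1$ by Lemma 3.2. Let $V_0$ be the product of the planar subspace with $\mathbb R$. Then $d=1$ and $\beta=\lambda_1$. $\square$

## 4 Scale independent estimates at positive times

Fix $\beta'\in(1/d,\beta)$. We shall choose, in this order, $C_1$ large, $\eta$ small, $K$ large and $t_0$ small. We always require
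$$t_0\le\min(1,T),\qquad C_1t_0\le\tfrac12,\qquad\int_0^{t_0}h\le\min(\eta,1/C_1).$$
Constants denoted by $C$ are independent of these four parameters.

For $\ell\ge K/t_0$ and $K/\ell\le t\le t_0$, let $V(t,\ell)$ be the image of $V_0$ under the linear flow of
$$M=\Sigma(t,\ell)+F(t),$$
started at time $K/\ell$. Put
$$\varphi(t,x)=\frac{\operatorname{dist}(x,V(t,\ell))}{|x|},\qquad \Phi(t,x)=(t\ell)^{-\beta'}\exp\Big(C_1t\,|\ell(x)-\ell|+C_1\int_0^th\Big).$$

**Lemma 4.1.** *Assume that*
$$|t\,\Sigma(t,\ell)-\Lambda_\infty|\le\eta\tag{4.1}$$
*for $K/\ell\le t\le t_*$, where $t_*\le t_0$. Then, for these $t$, the subspace $V(t,\ell)$ is the graph of a linear map $S(t,\ell):V_0\to V_0^\perp$ with $|S|\le C\eta$, and*
$$\varphi\le\Phi\qquad\text{on }\partial E(t)\setminus\{0\}.\tag{4.2}$$

**Proof.** Write $M$ in blocks relative to $V_0\oplus V_0^\perp$. Then
$$S'=M_{21}+M_{22}S-SM_{11}-SM_{12}S,\qquad S(K/\ell)=0.\tag{4.3}$$
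By (4.1), $M=\Lambda_\infty/t+O(\eta/t+h)$. As long as $|S|\le1$, we get
$$|S|'\le-\beta|S|/t+C(\eta/t+h).$$
Hence $|S|\le C\eta$.

Since $\varphi\le1$, only points with $\Phi\le1$ matter in (4.2). At these points $C_1t|\ell(x)-\ell|\le\beta'\log(t\ell)$. For $K$ large and $t_0$ small, this implies
$$|\ell(x)-\ell|\le\ell/2,\qquad |x|^\sigma\le e^{-\sigma\ell/2}\le\ell^{-\beta'}\le\Phi.\tag{4.4}$$

At the initial time $t=K/\ell$, such points have $t\ell(x)\in[K/2,2K]$. Fix $\beta''\in(\beta',\beta)$. By Lemma 3.1(b) and (3.7), those on $\partial E(t)$ satisfy
$$\varphi\le CK^{-\beta''}+o(1)\le K^{-\beta'}\le\Phi,$$
if $K$ is large and then $t_0$ is small.

By (4.4) and (2.2), only a compact set of particles is involved, so $\max(1,\sup_{\partial E(t)}\varphi/\Phi)$ is continuous in $t$. It therefore suffices to assume that $\varphi\le2\Phi$ on the interface, and to show that $\varphi/\Phi$ is nonincreasing along an interface trajectory $x(t)$ whenever $\Phi\le\varphi\le2\Phi$. At such times $\Phi\le1$, so (4.4) holds.

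Let $Q$ be the orthogonal projection onto $V(t,\ell)^\perp$, and let $g=h+|\ell(x)-\ell|$. By (2.3),
$$x'=Mx+\tilde{\mathcal R},\qquad \tilde{\mathcal R}=\big(\Sigma(t,\ell(x))-\Sigma(t,\ell)\big)x+\mathcal R.$$
Because $C_1t\le\frac12$, Lemma 2.3 applies at each radius $r\le\frac12$, with $\varepsilon$ equal to twice the value of $\Phi$ at that radius. Between the radii $e^{-\ell}$ and $|x|$, this value is at most $\Phi(t,x)$. Using also (4.4), we obtain
$$|\tilde{\mathcal R}|\le Cg|x|,\qquad|Q\tilde{\mathcal R}|\le Cg\,\Phi\,|x|.\tag{4.5}$$

The projection $\Pi=I-Q$ satisfies $\Pi'=QM\Pi+\Pi M^TQ$. With $q=Qx/|Qx|$, this gives
$$(\log\varphi)'=q\cdot Mq-\hat x\cdot M\hat x+\frac{q\cdot\tilde{\mathcal R}}{|Qx|}-\frac{\hat x\cdot\tilde{\mathcal R}}{|x|}.$$
From (4.1) and $|S|\le C\eta$,
$$t\,q\cdot\Sigma q\le\lambda_-+C\eta,\qquad t\,\hat x\cdot\Sigma\hat x\ge\lambda_+-C(\eta+\varphi).$$
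Together with (4.5), these inequalities yield
$$(\log\varphi)'\le-\frac{\beta-C\eta-C\Phi}t+Cg.$$
Moreover $|\frac d{dt}\ell(x)|\le C(1/t+g)$, so
$$(\log\Phi)'\ge-\frac{\beta'}t+C_1g-CC_1(1+tg).$$

Choose $C_1$ large, and then $\eta$ and $t_0$ small. Subtracting, we find
$$\Big(\log\frac\varphi\Phi\Big)'\le-\frac{\beta-\beta'}{2t}+\frac{C\Phi}t-\frac{C_1}2g.\tag{4.6}$$
If $C\Phi\le(\beta-\beta')/2$, the right side is negative. Otherwise $\Phi$ is bounded below by a fixed positive constant, and its definition gives
$$C_1tg\ge\beta'\log K-C.$$
Since $\Phi\le1$, the right side of (4.6) is again negative when $K$ is large. $\square$

**Proposition 4.1.** *The estimates (4.1) and (4.2) hold for all $0<t\le t_0$ and $\ell\ge K/t$. Moreover, let $0<a<\min(\beta',d\beta'-1)$. For each $t\in(0,t_0]$ there is a subspace $V(t)$, within angle $C\eta$ of $V_0$, such that*
$$\operatorname{dist}(x,V(t))\le C_K\,(t\ell(x))^{-a}|x|\qquad\text{for }x\in\partial E(t)\setminus\{0\},\ t\ell(x)\ge K.\tag{4.7}$$

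**Proof.** Choose $K$ large and then $t_0$ small. By Lemma 3.1(a) and Corollary 3.1,
$$|t\,\Sigma(t,K/t)-\Lambda_\infty|\le\eta/4\qquad\text{for }0<t\le t_0.$$
Fix $L\ge K/t_0$. Let $t_*\le t_0$ be the largest time such that (4.1) holds for all $K/L\le t\le t_*$ and $K/t\le\ell\le L$. In this range, Lemmas 4.1 and 2.3 give
$$|m(e^\ell E(t))|\le C(t\ell)^{-d\beta'}.\tag{4.8}$$
Integrating from $K/t$ to $\ell$ and using $d\beta'>1$, we get
$$|t\,\Sigma(t,\ell)-\Lambda_\infty|\le\eta/4+CK^{1-d\beta'}\le\eta/2,$$
if $K$ is large. By continuity, $t_*=t_0$. As $L$ is arbitrary, the first assertion follows.

Now let $\ell\le\ell_1\le2\ell$, and put $Z=|S(t,\ell_1)-S(t,\ell)|$ for $t\ge K/\ell$. By (4.8),
$$|\Sigma(t,\ell_1)-\Sigma(t,\ell)|\le C(t\ell)^{1-d\beta'}/t.$$
Subtracting the two equations (4.3), with $\eta$ small, gives
$$Z'\le\Big(-\frac{\beta'}t+Ch\Big)Z+\frac Ct(t\ell)^{1-d\beta'},\qquad Z(K/\ell)\le1.$$
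Hence $Z\le C_K(t\ell)^{-a}$. Summing over dyadic values of $\ell$, we see that $S(t,\ell)$ converges as $\ell\to\infty$, with error at most $C_K(t\ell)^{-a}$. Let $V(t)$ be the graph of the limit. Then (4.7) follows from (4.2) with $\ell=\ell(x)$. $\square$

The last estimate holds on the whole interval $[0,T]$ and makes no use of the shape of $E_0$. Let $f(t,\ell)$ be the normalized measure of $\mathbb S\cap e^\ell E(t)$.

**Lemma 4.2.** *Let $\varsigma=-1$. There is a constant $C_T$ such that*
$$\int_0^\infty f(t,\ell)\,d\ell\le C_T\Big(1+\int_0^\infty f(t',\ell)\,d\ell\Big)\qquad\text{for }0\le t'\le t\le T.$$

**Proof.** Let $\chi$ be smooth, supported in $[1,L+1]$, equal to $1$ on $[2,L]$, and monotone on $[1,2]$ and on $[L,L+1]$, with $|\chi'|\le2$. Put
$$\psi(x)=\frac{\chi(\ell(x))}{|\mathbb S||x|^n},\qquad \mathcal D(t)=\int_{E(t)}\psi\,dx=\int\chi f\,d\ell.$$
Since $E(t)$ is transported by $v$,
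$$\mathcal D'=\int_{E(t)}(\psi\operatorname{div}v+v\cdot\nabla\psi)\,dx,\qquad \nabla\psi=-\frac{(n\chi+\chi')\,x}{|\mathbb S||x|^{n+2}}.$$
Write $m=m(e^\ell E(t))$. By (2.3), and because $\Sigma$ is traceless,
$$\mathcal D'\le\int\Big(\chi+\frac{\chi'}n\Big)\Sigma:m\,d\ell+Ch(1+\mathcal D).$$
Here $m=-\partial_\ell\Sigma$. An integration by parts turns the first term into
$$\int\chi'\Big(\frac12|\Sigma|^2+\frac1n\Sigma:m\Big)d\ell.$$
The bracket is bounded on $[1,2]$. On $[L,L+1]$ it is bounded below by an absolute constant, and $\chi'\le0$. Therefore $\mathcal D'\le Ch(1+\mathcal D)$, uniformly in $L$. We apply Grönwall's inequality and let $L\to\infty$. $\square$

## 5 Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** We continue to use the time variable of Section 2, in which $\tau=t\log(1/r)$. Take $K_1\ge K$ large. After decreasing $t_0$, we may apply Lemma 3.1 with $K_1$ in place of $K$. All the asserted bounds are trivial for $\tau\le K_1$, if the constant is large enough.

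The region
$$W=\big\{x\ne0:\ t\ell(x)\ge K_1,\ \operatorname{dist}(x,V(t))>C_K(t\ell(x))^{-a}|x|\big\}$$
does not meet $\partial E(t)$, by (4.7). It has two components if $d=1$ and one if $d=2$. Each component contains a point $x\in V_0^\perp$ with $t\ell(x)=K_1$. By Lemma 3.1(b) and (3.7), such a point belongs to $E(t)$ exactly when it belongs to $\mathcal C_{K_1}$.

We now use Corollary 3.1. If $\varsigma=-1$, then $W\cap E(t)=\emptyset$. If $\varsigma=1$, then exactly one component of $W$ lies in $E(t)$, and the other is disjoint from $E(t)$. This proves the distance bound in (ii), with $\partial\mathcal H(t)=V(t)$. It also proves the distance bound in (i), with $V(t)$ in place of $\mathcal V(t)$.

Next, consider the sphere $|x|=e^{-\ell}$, where $t\ell\ge K_1$. By (4.2), the interface on this sphere lies within angle $C(t\ell)^{-\beta'}$ of $V(t,\ell)$. Each component of the rest of the sphere contains a point of $V_0^\perp\cap W$. Hence
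$$f(t,\ell)\le C(t\ell)^{-d\beta'}\ \text{ if }\varsigma=-1,\qquad \big|f(t,\ell)-\tfrac12\big|\le C(t\ell)^{-d\beta'}\ \text{ if }\varsigma=1.\tag{5.1}$$
Integration in the radius gives the volume bounds, with $a'=d\beta'>1$.

It remains to replace the line $V(t)$ by a half-line when $\varsigma=-1$ and $\mathcal C$ is pointed. Fix a unit vector $q$ and $c_0>0$ such that $q\cdot x\ge c_0|x|$ on $\overline{\mathcal C}$. Recall that $V_0=\mathbb Re$ with $e\in\overline{\mathcal C}$. We take $\eta$ small and $K_1$ large relative to $c_0$.

There is $r_1>0$ such that $E(t')\cap B_{r_1}\setminus\{0\}$ avoids $q^\perp$ for all $t'\le t_0$. Indeed, where $t'\ell(x)\ge K_1$, this follows from the bound just proved. Where $t'\ell(x)\le K_1$, it follows from Lemma 3.1(b) and $\mathcal C_\tau\subset\mathcal C$, which even give $q\cdot x>0$.

By (2.2), a particle of $E(t)$ close enough to the origin has stayed in $B_{r_1}$ since time zero. It started in $\{q\cdot x>0\}$, and so it remains there. We may therefore take $\mathcal V(t)=\{x\in V(t):q\cdot x\ge0\}$. Radii bounded away from zero are covered by enlarging the constant. $\square$

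**Proof of Theorem 1.2.** Let $t\in(0,T]$ and $t'=\min(t,t_0)$. By (5.1), the function $f(t',\cdot)$ is integrable. Lemma 4.2 then gives
$$\int_{E(t)\cap B_1}|x|^{-n}dx=|\mathbb S|\int_0^\infty f(t,\ell)\,d\ell<\infty.$$
Consequently
$$r^{-n}|E(t)\cap B_r|\le\int_{E(t)\cap B_r}|x|^{-n}dx\to0\qquad\text{as }r\to0.$$
The origin lies on $\partial E(t)$, and a Lipschitz domain has positive lower density at each of its boundary points. So $E(t)$ is not Lipschitz there. $\square$

## References

[1] A. Berman, R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*, SIAM, Philadelphia, 1994.

[2] A. Cohen, R. Danchin, Multiscale approximation of vortex patches, SIAM J. Appl. Math. 60 (2000) 477–502.

[3] R. Danchin, F. Fanelli, M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, Anal. PDE 13 (2020) 275–316.

[4] R. Danchin, P. B. Mucha, Compressible Navier–Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023) 3437–3492; arXiv:1903.09396.

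[5] B. Desjardins, Regularity of weak solutions of the compressible isentropic Navier–Stokes equations, Comm. Partial Differential Equations 22 (1997) 977–1008.

[6] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989) 511–547.

[7] T. M. Elgindi, I.-J. Jeong, On singular vortex patches, I: Well-posedness issues, Mem. Amer. Math. Soc. 283 (2023); arXiv:1903.00833.

[8] T. M. Elgindi, M. J. Jo, Cusp formation in vortex patches, arXiv:2504.02705.

[9] D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995) 215–254.

[10] D. Hoff, Discontinuous solutions of the Navier–Stokes equations for multidimensional flows of heat-conducting fluids, Arch. Ration. Mech. Anal. 139 (1997) 303–354.

[11] D. Hoff, Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions, Comm. Pure Appl. Math. 55 (2002) 1365–1407.

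[12] D. Hoff, M. Perepelitsa, Instantaneous boundary tangency and cusp formation in two-dimensional fluid flow, SIAM J. Math. Anal. 41 (2009) 753–780.

[13] D. Hoff, M. Perepelitsa, Boundary tangency for density interfaces in compressible viscous flows, J. Differential Equations 253 (2012) 3543–3567.

[14] D. Hoff, M. M. Santos, Lagrangean structure and propagation of singularities in multidimensional compressible flow, Arch. Ration. Mech. Anal. 188 (2008) 509–543.

[15] A. Kiselev, V. Šverák, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014) 1205–1220.

[16] X. Liao, S. M. Zodji, Global-in-time well-posedness of the compressible Navier–Stokes equations with striated density, arXiv:2405.11900.

[17] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.

[18] S. Škondrić, A. Violini, On Lions' density patch problem at a critical level of regularity, arXiv:2604.16017.
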